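# Local limit theorems for critical decomposable branching processes in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vatutin and Liu proved that a critical decomposable branching process with one type in a random environment and $N$ further types survives for $n$ generations with probability asymptotic to $2^{N-1}K/\log n$. They also proved a Yaglom theorem on the logarithmic scale. We prove local versions of both statements when the associated random walk is non-arithmetic: the extinction time equals $n$ with probability asymptotic to $2^{N-1}K/(n\log^2 n)$, and we find the probability that a population size lies in a window $(y,\alpha y]$. Without the non-arithmetic assumption, we identify $K$ and find the Yaglom limit given survival of the whole population for every $N$.

## 1. Introduction

### 1.1 The model

There are types $0,1,\dots,N$. The environment is an i.i.d. sequence $\mathfrak e_1,\mathfrak e_2,\dots$ of laws on $\mathbb N_0^{N+1}$. Given the environment, particles reproduce independently.

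A type 0 particle of generation $n-1$ has an offspring vector $(\xi_0,\dots,\xi_N)$ with law $\mathfrak e_n$. A particle of type $i\ge1$ has a fixed offspring law with finite second moments, and has children of types $j\ge i$ only. Its mean offspring numbers satisfy $m_{ii}=1$ and, for $i<N$, $m_{i,i+1}>0$. Its number of type $i$ children has variance $2b_i>0$. Put
$$a_{ij}=\frac{m_{i,i+1}\cdots m_{j-1,j}}{(j-i)!},\qquad a_{ii}=1.$$

The process starts from one type 0 particle. Generation $n$ contains $X_n$ particles of type 0 and $\mathbf Z_n=(Z_{n1},\dots,Z_{nN})$ particles of the other types. Let $T_j$ be the first generation with no particles of types $0,\dots,j$, and put $T=T_0$. Thus $T_N$ is the extinction time of the whole process.

A *colonist* is a particle of type at least 1 whose mother has type 0. Let $Y_{ni}$ count the type $i$ colonists in generation $n$, and put
$$L=\sum_nY_{n1},\qquad \bar L=\sum_{n,i}Y_{ni},\qquad X^*=\max_nX_n.$$
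For a generic environment $\mathfrak e$, define
$$\mu=\mathbb E_{\mathfrak e}\xi_0,\quad \Delta=\log\mu,\quad \eta=\frac{\mathbb E_{\mathfrak e}\xi_0(\xi_0-1)}{\mu^2},\quad \theta=\mathbb E_{\mathfrak e}\xi_1,\quad \Theta=\sum_{i\ge1}\mathbb E_{\mathfrak e}\xi_i .$$
A subscript $n$ on these quantities refers to $\mathfrak e_n$. The associated random walk is $S_n=\Delta_1+\dots+\Delta_n$.

### 1.2 Previous results

Vatutin and Liu [12] assume $\mathbb E\Delta=0$, $0<\mathbb E\Delta^2<\infty$, and
$$\mathbb E\mu^{-1}<\infty,\qquad \mathbb E[\eta(1+\log^+\mu)]<\infty,\qquad \theta>0\ \text{a.s.}$$
Their proof of the tail estimate for $\bar L$ also uses $\mathbb E\Theta<\infty$. Their main theorem states that
$$\mathbb P(\mathbf Z_n\ne\mathbf 0)\sim \frac{2^{N-1}K_0}{\log n},\tag{1}$$
$$\mathbb P\Big(\frac{\log Z_{ni}}{\log n}\le t_i,\ i\le N\ \Big|\ Z_{n1}>0\Big)\to1-\frac1{1+(\min_i(t_i-i))^+}.\tag{2}$$
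They obtain the limit law given $\mathbf Z_n\neq\mathbf 0$ only for $N\le2$.

The case $N=1$ of (1) is due to Vatutin, Dyakonova, Jagers and Sagitov [11]. Their conditions include $\mathbb P(\log\theta>x)=o(x^{-3-\varepsilon})$. In both papers $K_0$ is the constant in Afanasyev's theorem $\mathbb P(X^*>y)\sim K_0/\log y$, proved in [1] for linear-fractional offspring laws.

Local asymptotics of the extinction time are known for type 0 alone [4] and for the constant-environment types alone [10]. To my knowledge, [12] contains the best previous results for the combined model in an i.i.d. critical environment, and no local theorem was known for it.

### 1.3 New results

We use two hypotheses.

**(H)** $\mathbb E\Delta=0$, $0<\mathbb E\Delta^2<\infty$, $\mathbb E(\log^+\eta)^2<\infty$, $\mathbb P(\theta>0)>0$, and $\mathbb P(\log\Theta>x)=o(x^{-2})$.

**(H+)** (H) holds, $\mathbb E(\log^+\Theta)^4<\infty$, and $\Delta$ is non-arithmetic, that is, not concentrated on any $d\mathbb Z$.

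The moment conditions in both are weaker than those used in [12]. We show that under (H)
$$K:=-\mathbb E S_T\in(0,\infty).$$

**Theorem 1 (local form of (1)).** Under (H+),
$$\mathbb P(T_N=n)\sim\frac{2^{N-1}K}{n\log^2n}.$$

**Theorem 2 (local Yaglom theorem).** Assume (H+). Fix $1\le r\le N$, $\alpha>1$ and $\varepsilon\in(0,1)$. Let $y=y_n\ge\varepsilon n$, with $y\le n^{1/\varepsilon}$ if $r=1$ and $y\le n^{2-\varepsilon}$ if $r\ge2$. Then
$$\mathbb P(y<Z_{nr}\le\alpha y)\sim\frac{2^{r-1}K}{\log^2y}\int_y^{\alpha y}\big(1-e^{-z/(b_rn)}\big)\frac{dz}z.\tag{3}$$
Given this event, with probability tending to one, generation $n$ has no particles of types below $r$. If also $y\ge n^{1+\varepsilon}$, then $Z_{nj}/(n^{j-r}Z_{nr})\to a_{rj}$ in conditional probability for all $j\ge r$.

**Theorem 3 (all $N$, given survival).** Assume (H). Then (1) holds with $K_0=K$. Given $\mathbf Z_n\ne\mathbf 0$, the following statements hold.

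**(a)** $U_n=\log L/\log n$ converges in law to $U$, where $\mathbb P(U>u)=2^{1-N}/u$ for $u\ge2^{1-N}$.

**(b)** Let $m=m_n$ satisfy $\log m/\log n\to t\in(0,\infty)$, and put $r=\min\{j\ge1:2^{j-1}U_n>t\}$. With probability tending to one, generation $m$ has no particles of types below $r$. On $\{r\le N\}$, in probability,
$$\frac{\log Z_{mr}}{\log n}-2^{r-1}U_n\to0,\qquad \frac{Z_{mj}}{m^{j-r}Z_{mr}}-a_{rj}\to0\quad(r\le j\le N).$$

**(c)** If $R_n$ is the lowest type present at time $n$, then $(R_n,\log Z_{nR_n}/\log n)$ converges in law. The limit has density $2^{r-N}v^{-2}$ on
$$\{r=1,\ v>1\}\cup\{2\le r\le N,\ 1<v<2\}.$$

Summing Theorem 1 over $n$ gives (1). Restricting Theorem 3 to $R_n=1$, an event of limiting conditional probability $2^{1-N}$, gives (2). We make no local claim for arithmetic $\Delta$.

The reduction to the number of colonists comes from [11, 12]. The main new step is Proposition 6, a local estimate for $L$.

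Throughout, $C,c$ denote positive constants. Under $\mathbb P_k$ the process starts from $k$ type 0 particles. Under $\mathbf P_i$ it starts from one particle of type $i\ge1$. Stopping times refer to the filtration generated by everything up to generation $n$. We write $\log^-t=\max(0,-\log t)$.

## 2. Random walk estimates

For $x,a\ge0$, put $\tau_x=\min\{n:S_n>x\}$ and $\sigma_a=\min\{n:S_n<-a\}$. The ladder heights of $S$ have finite means. We use two standard consequences [5, Ch. XI, XII, XVIII], which also apply to $-S$.

**(W1)** $\mathbb E|S_{\sigma_a}|\le C(1+a)$. The undershoots $-a-S_{\sigma_a}$ are tight. In the non-arithmetic case they converge in law as $a\to\infty$.

**(W2)** For $z\ge0$,
$$\mathbb E\#\{n<\sigma_a:a+S_n\in[z,z+1]\}\le C(1+\min(a,z)).$$

For (W2), split the path at its minimum. Each ladder renewal measure gives mass at most $C(1+l)$ to an interval of length $l$, and the minimum of $a+S$ must lie in $[0,\min(a,z+1)]$.

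Part (c) of the next lemma is a random walk version of martingale identities of the kind in [3, 9].

**Lemma 4.** Let $\rho$ be a stopping time and $u\ge0$. Suppose $B=\mathbb E\#\{n<\rho:S_n<-u\}<\infty$. Then $\rho<\infty$ a.s. and $\mathbb E|S_\rho|<\infty$. Moreover, for $x\ge1$:

(a) $x\,\mathbb P(\tau_x\le\rho)\le\mathbb E\max_{n\le\rho}S_n^-\le C(1+u+B)$.

(b) $\mathbb E[\tau_x\wedge\rho]\le C(1+u+B)(x+u)$.

(c) Both $x\,\mathbb P(\tau_x\le\rho)$ and $x\,\mathbb P(\tau_x<\rho)$ tend to $-\mathbb ES_\rho$ as $x\to\infty$.

*Proof.* The walk oscillates, so $\rho<\infty$. Call $n$ *low* if $S_n<-u$. The other times form excursions above the level $-u$. The first starts at height $u$ above this level. Every other excursion starting by time $\rho$ follows a low time $n<\rho$ and starts at height at most $|\Delta_{n+1}|$. Hence the expected sum of $1+\text{initial height}$ over these excursions is at most $C(1+u+B)$.

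By (W2), an excursion from height $v$ spends expected time at most $C(1+v)(x+u)$ in $[-u,x]$. This proves (b).

By (W1), its final undershoot has mean at most $C(1+v)$. Now $\max_{n\le\rho}S_n^-$ is at most $u$, plus the sum of these undershoots, plus the sum of $|\Delta_{n+1}|$ over low $n<\rho$. This proves the second inequality in (a).

By (b) and Wald's identity,
$$\mathbb E[S_{\tau_x};\tau_x\le\rho]=-\mathbb E[S_\rho;\rho<\tau_x].$$
This gives the first inequality in (a). Letting $x\to\infty$ also gives $\mathbb ES_\rho^+\le\mathbb ES_\rho^-<\infty$, so the right side tends to $-\mathbb ES_\rho$. For every $\delta>0$,
$$\mathbb E[S_{\tau_x}-x;\tau_x\le\rho]\le\delta x\,\mathbb P(\tau_x\le\rho)+\mathbb E[\tau_x\wedge\rho]\,\mathbb E[\Delta;\Delta>\delta x]=O(\delta)+o(1).$$
Finally, $\mathbb P(\tau_x=\rho)\le\mathbb P(S_\rho>x)=o(1/x)$. This proves (c). ∎

Taking $\rho=\sigma_a$ and $u=a$ gives
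$$\mathbb P(\tau_x<\sigma_a)\le \frac{C(1+a)}x,\qquad \mathbb E[\tau_x\wedge\sigma_a]\le C(1+a)(x+a).\tag{4}$$
Part (c) also gives $\mathbb P(\tau_x<\sigma_0)\ge c/x$ for large $x$.

## 3. First-order estimates for type 0

For nonnegative random variables and $p\in\{1,2\}$, write $V\preceq_pV'$ if, for every $\delta>0$,
$$\mathbb P(V'\le y,\ V>y^{1+\delta})=o((\log y)^{-p})\qquad(y\to\infty).$$
Write $V\approx_pV'$ if this holds in both directions. The relation $\preceq_p$ is transitive and is preserved by taking a positive power of both sides. If two variables are $\preceq_pV'$, so is their sum.

Given the environment $\mathcal E$, the process $W_n=X_ne^{-S_n}$ is a martingale. Summing its conditional variances gives
$$\operatorname{Var}_k(W_n\mid\mathcal E)=k\Big(e^{-S_n}-1+\sum_{j<n}\eta_{j+1}e^{-S_j}\Big).\tag{5}$$
For fixed $n$, the law of large numbers gives, in $\mathbb P_k$-probability as $k\to\infty$,
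$$X_n/k\to e^{S_n},\qquad Y_{n1}/k\to\theta_ne^{S_{n-1}}.\tag{6}$$
Let $\zeta_x=\min\{n:X_n=0\text{ or }X_n>e^x\}$.

**Proposition 5.** Under (H), $K=-\mathbb ES_T\in(0,\infty)$, and
$$\mathbb P(T>n)=O(n^{-1/2}),\qquad \mathbb E\zeta_x=O(x),\qquad \mathbb P(X^*>y)\sim\mathbb P(L>y)\sim\frac K{\log y}.$$
Also $X^*\approx_1L\approx_1\bar L$. Under (H+), $\bar L\preceq_2X^*$.

*Proof.* **Step 1: the walk stopped at $T$.** We have $\mathbb P(X_n>0\mid\mathcal E)\le\exp(\min_{j\le n}S_j)$. By (W2),
$$\mathbb E\#\{n<T:S_n<0\}\le\sum_{a\ge1}e^{1-a}\,\mathbb E\#\{n<\sigma_a:S_n<0\}\le C\sum_{a\ge1}a^2e^{-a}<\infty.$$
Lemma 4 shows that $S_T$ is integrable and that
$$x\,\mathbb P(\tau_x\le T)\to K,\qquad\mathbb E[\tau_x\wedge T]=O(x).\tag{7}$$
Thus $\mathbb P(T>n)\le C/x+Cx/n$, and we take $x=\sqrt n$.

**Step 2: $K>0$.** Put $\Sigma=\sum_{j<\tau_x}\eta_{j+1}e^{-S_j}$. By (4), a walk from $v\ge0$ exceeds $x$ before becoming negative with probability at most $C(1+v)/x$. Apply this at time $j+1$, and then use (W2) with $a=0$. For $M\ge1$,
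$$\begin{aligned}\mathbb P(\tau_x<\sigma_0,\ \Sigma>M)&\le\mathbb E\Big[\sum_{j<\tau_x}\min(1,\eta_{j+1}e^{-S_j}/M);\ \tau_x<\sigma_0\Big]\\&\le\frac Cx\,\mathbb E\sum_{l\ge0}\min(1,\eta e^{-l}/M)(1+l+|\Delta|).\end{aligned}$$
The last sum is at most $C(1+\log^+\eta)(1+\log^+\eta+|\Delta|)$, which is integrable. Its expectation therefore tends to zero as $M\to\infty$.

For a large fixed $M$ we get $\mathbb P(\tau_x<\sigma_0,\Sigma\le M)\ge c/x$. On this event, (5) and the Cauchy–Schwarz inequality give $\mathbb P(X_{\tau_x}>0\mid\mathcal E)\ge1/(1+M)$. Hence $K>0$.

**Step 3: the maximum.** The maximal inequality for $W$ gives
$$\mathbb P(X^*>e^{(1+\delta)x})\le\mathbb P(\tau_x\le T)+e^{-\delta x}.$$
For the converse, suppose $\tau_x\le T$ and $X_{\tau_x}\le e^{(1-3\delta)x}$. Wait until the walk first falls more than $(1-2\delta)x$ below $S_{\tau_x}$. Type 0 is then extinct with probability at least $1-e^{-\delta x}$. By (W1), the fall is at most $(1-\delta)x$ with probability tending to one. If both events occur, then $S_T>\delta x$. So, for large $x$,
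$$\mathbb P(\tau_x\le T,\ X_{\tau_x}\le e^{(1-3\delta)x})\le2\,\mathbb P(S_T>\delta x)=o(1/x).$$
Using (7) and letting $\delta\downarrow0$ gives $x\,\mathbb P(X^*>e^x)\to K$.

**Step 4: the exit time.** By the central limit theorem, for large $x$ and all $k\le e^x$,
$$\mathbb P_k(T\le\lceil x^2\rceil)\ge(1-e^{-1})\,\mathbb P(S_{\lceil x^2\rceil}\le-x-1)\ge c.\tag{8}$$
Thus $\sup_k\mathbb E_k\zeta_x\le Cx^2$, and
$$\mathbb E\zeta_x\le\mathbb E[\tau_x\wedge T]+Cx^2\,\mathbb P(\tau_x\le T)=O(x).$$

**Step 5: colonists.** Separate the generations with $\Theta_n>e^{\delta x}$ and apply Markov's inequality to the others:
$$\mathbb P(X^*\le e^x,\ \bar L>e^{(1+2\delta)x})\le\mathbb E\zeta_x\,\big(\mathbb P(\Theta>e^{\delta x})+e^{-\delta x}\big).$$
This gives $\bar L\preceq_1X^*$ under (H), and $\bar L\preceq_2X^*$ under (H+). By the strong Markov property,
$$\mathbb P(X^*>y^{1+\delta},\ L\le y)\le\mathbb P(X^*>y^{1+\delta})\sup_{k>y^{1+\delta}}\mathbb P_k(L\le y).\tag{9}$$
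The supremum tends to zero by (6), since almost surely some $\theta_n$ is positive. Hence $X^*\preceq_1L\le\bar L$, and the tail asymptotics for $L$ follow from Step 3. ∎

## 4. A local estimate for the number of colonists

**Proposition 6.** Under (H+), $\bar L\preceq_2L$, and
$$\mathbb E[\lambda Le^{-\lambda L}]\sim\frac K{\log^2\lambda}\qquad(\lambda\downarrow0).\tag{10}$$

Integrating (10) against $d\lambda/\lambda$ shows that, if $\lambda\to0$ and $\lambda'/\lambda\to t\in(0,\infty)$, then
$$\mathbb Ee^{-\lambda L}-\mathbb Ee^{-\lambda'L}=\frac{K\log t+o(1)}{\log^2\lambda}.\tag{11}$$

In this section (H+) holds, $\lambda=e^{-x}$, and $x$ is large. Give each type 1 colonist an independent Poisson$(\lambda)$ number of *marks*. The left side of (10) is the probability that there is exactly one mark. We will show that $x^2$ times this probability converges, and then identify the limit from Proposition 5.

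Let $\nu$ be the first generation containing a mark, and let $J$ be the number of marks in that generation. Put
$$g(k)=\mathbb P_k(\nu=\infty)=\mathbb E_ke^{-\lambda L}.$$
This function is nonincreasing in $k$.

### 4.1 Comparison with a killed random walk

Put $\theta(s)=-s^{-1}\log\mathbb E_{\mathfrak e}e^{-s\xi_1}$ for $s>0$, and $\theta(0)=\theta$. By concavity, $\theta(s)\uparrow\theta$ as $s\downarrow0$. Also $\theta(1)>0$ whenever $\theta>0$.

Given the past and the environment, generation $n$ has no mark with probability $\exp(-\lambda X_{n-1}\theta_n(\lambda))$. On an enlarged space we can therefore attach to generation $n$ a standard exponential variable $\omega_n$, independent of the past and of the environment, such that
$$\text{generation }n\text{ has a mark}\iff\omega_n\le\lambda X_{n-1}\theta_n(\lambda).$$
To do so, sample $\omega_n$ conditioned to lie on the appropriate side of this threshold. This construction allows arbitrary dependence between $\xi_0$ and $\xi_1$.

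For $t>0$ and $s\in[0,1]$, define
$$\nu(t,s)=\min\{n\ge1:\omega_n\le te^{S_{n-1}}\theta_n(s)\}.$$
Put $p_0=\mathbb P(\omega_1\le\theta_1(1))>0$. Whenever $S_n>\log^-t$, the conditional probability that $\nu(t,s)\le n+1$ is at least $p_0$. So Lemma 4 applies to $-S$ and $\nu(t,s)$, with $u=\log^-t$ and $B\le1/p_0$. In particular,
$$h(t,s):=\mathbb ES_{\nu(t,s)}=\lim_{a\to\infty}a\,\mathbb P(\sigma_a<\nu(t,s)),\tag{12}$$
and $\max_{n\le\nu(t,s)}S_n^+$ is integrable. Write $h(t)=h(t,0)$. We need three properties.

1. *$h$ is continuous on $(0,\infty)$.* The function
$$\mathbb P(\sigma_a<\nu(t,0))=\mathbb E\exp\Big(-t\sum_{n\le\sigma_a}\theta_ne^{S_{n-1}}\Big)$$
is convex in $t$. Hence $h$ is finite and convex.

2. *$\limsup_{s\downarrow0}h(t,s)\le h(t)$.* Almost surely $\nu(t,s)\downarrow\nu(t,0)$. Apply the reverse Fatou lemma with the majorant $\max_{n\le\nu(t,1)}S_n^+$.

3. *$h(t)\to0$ as $t\to\infty$.* The times $\nu(t,0)$ decrease to $\nu_*=\min\{n:\theta_n>0\}$. Wald's identity gives $\mathbb ES_{\nu_*}=0$. Apply the reverse Fatou lemma again, and note that $h\ge0$.

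**Lemma 7.** Fix $\delta\in(0,1/10]$. Let $k\ge e^{x/2}$ and $a=\log k-3\delta x$, so that $a\ge x/5$. Let $\rho$ be a stopping time. Outside an event of $\mathbb P_k$-probability $o(x^{-2})(1+\mathbb E_k\rho)$, uniformly in $k$ and $\rho$,
$$\Big|\frac{X_n}{ke^{S_n}}-1\Big|\le\frac1x\ \text{ for all }n\le\rho\text{ with }n<\sigma_a,\qquad X_{\sigma_a}\le e^{4\delta x}.\tag{13}$$

*Proof.* Let $n_*$ be the minimum of $\lceil x^3\rceil$ and the first $n$ with $\eta_n>e^{\delta x}$. Then
$$\mathbb P_k(n_*\le\rho)\le\mathbb E_k\rho\,\big(x^{-3}+\mathbb P(\eta>e^{\delta x})\big)=o(x^{-2})\,\mathbb E_k\rho.$$
The time $(n_*\wedge\sigma_a)-1$ is determined by the environment. By (5), the conditional variance of $W_n/k$ at that time is at most $\lceil x^3\rceil e^{-2\delta x}$. Doob's inequality gives the first assertion. The second follows from $\mathbb E_k[X_{\sigma_a}\mid\mathcal E]\le e^{3\delta x}$. ∎

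**Lemma 8.** (i) For all $k\ge1$, $xg(k)\le C(1+\log^-(\lambda k))$.

(ii) If $x\to\infty$ and $\lambda k\to t\in(0,\infty)$, then $xg(k)\to h(t)$.

*Proof.* (i) The bound is trivial for $k<e^{x/2}$. By monotonicity we may assume $e^{x/2}\le k\le2e^x$. Take $\delta=1/10$ and put
$$\bar\nu=\nu(\lambda k/2,1),\qquad u=\log^-(\lambda k/2),\qquad \rho=\sigma_a\wedge\bar\nu.$$
Lemma 4 gives $\mathbb E\rho\le C(1+u)x$ and $\mathbb P(\sigma_a<\bar\nu)\le C(1+u)/x$. If (13) holds and $\bar\nu\le\sigma_a$, then generation $\bar\nu$ has a mark. Lemma 7 now proves (i).

(ii) Fix $\delta\in(0,1/10]$ and $s\in(0,1]$. Put
$$\underline\nu=\nu((1+\delta)t,0),\qquad \bar\nu=\nu((1-\delta)t,s),\qquad\rho=\sigma_a\wedge\bar\nu.$$
Then $\underline\nu\le\bar\nu$, $a\sim(1-3\delta)x$ and $\mathbb E\rho=O(x)$. So (13) fails with probability $o(1/x)$. As in (i),
$$g(k)\le\mathbb P(\sigma_a<\bar\nu)+o(1/x).$$
If (13) holds and $\sigma_a<\underline\nu$, there is no mark up to and including generation $\sigma_a$. Hence
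$$g(k)\ge\big(\mathbb P(\sigma_a<\underline\nu)-o(1/x)\big)\,g(\lfloor e^{4\delta x}\rfloor).$$

To bound the last factor, start from $\lfloor e^{4\delta x}\rfloor$ particles and put $\rho'=\sigma_{5\delta x}\wedge\tau_{x/4}$. By (4), $\mathbb E\rho'=O(x^2)$, and $\rho'=\sigma_{5\delta x}$ with probability at least $1-C\delta-o(1)$. Type 0 survives to $\sigma_{5\delta x}$ with probability at most $e^{-\delta x}$. The probability of a mark by time $\rho'$ is at most
$$\mathbb E\rho'\,\big(\mathbb P(\theta>e^{x/4})+e^{(4\delta-1/2)x}\big)=o(1).$$
Thus $g(\lfloor e^{4\delta x}\rfloor)\ge1-C\delta-o(1)$. By (12),
$$(1-C\delta)\frac{h((1+\delta)t)}{1-3\delta}\le\liminf xg(k)\le\limsup xg(k)\le\frac{h((1-\delta)t,s)}{1-3\delta}.$$
Let $s\downarrow0$ and then $\delta\downarrow0$, using properties 1 and 2. ∎

**Lemma 9.** We have $\mathbb E[\nu\wedge T]\le Cx$. For all $z\ge1$,
$$\mathbb E\#\{n<\nu:\lambda X_n\ge e^{-z}\}\le Cz^2/x.$$

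*Proof.* From a state $k>e^x$, the next generation has a mark with probability at least $p_0$. Together with (8), this gives $\sup_k\mathbb E_k[\nu\wedge T]\le Cx^2$. Therefore
$$\mathbb E[\nu\wedge T]\le\mathbb E\zeta_x+Cx^2\,\mathbb P(X^*>e^x)\le Cx.$$
This also proves the second assertion for $z>x/2$.

By monotonicity, it remains to treat $z_0\le z\le x/2$ for a large constant $z_0$. Put $l=\lceil z^2\rceil$. Donsker's theorem gives
$$\mathbb P\big(S_l\ge z+1,\ \min_{j\le l}S_j\ge-z/4\big)\ge c.$$
Apply Lemma 7 with $\rho=l$. From any $k\ge e^{x-z}$, we get $\lambda X_l\ge1$ with probability at least $c/2$. So a mark appears within $l+1$ steps with probability at least $cp_0/2$.

By repeated use of the strong Markov property, once $[e^{x-z},\infty)$ is reached, the expected number of visits to it before $\nu$ is at most $Cz^2$. It is reached with probability at most $\mathbb P(X^*\ge e^{x/2})\le C/x$. ∎

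### 4.2 Proof of Proposition 6

With $\lambda=1/y$ we have $\mathbb P_k(L\le y)\le e\,g(k)$. Lemma 8(ii), monotonicity and property 3 show that the supremum in (9) is $o(1/\log y)$. Hence $\bar L\preceq_2X^*\preceq_2L$.

To prove (10), put
$$\Gamma=xg(X_\nu)\mathbf 1\{\nu<\infty,\ J=1\}.$$
The strong Markov property gives $\mathbb E\Gamma=x\,\mathbb E[\lambda Le^{-\lambda L}]$.

**Step 1: uniform integrability.** We claim that
$$\lim_{M\to\infty}\limsup_{x\to\infty}x\,\mathbb E[\Gamma;\Gamma>M]=0.\tag{14}$$
Put $z_n=\log^-(\lambda X_n)$ and $w_n=|\Delta_n|+\log^+\eta_n$. On $\{\nu<\infty\}$, put $D=1+z_{\nu-1}+w_\nu$.

If $D\ge x/2$, then $\Gamma\le x\le2D$. If $X_\nu\ge\mu_\nu X_{\nu-1}/2$, then $\Gamma\le CD$ by Lemma 8(i). In the remaining case, some $n<\nu\wedge T$ satisfies
$$z_n+w_{n+1}<x/2,\qquad X_{n+1}<\mu_{n+1}X_n/2.$$
Condition on the past and on $\mathfrak e_{n+1}$. When the first inequality holds, Chebyshev's inequality bounds the probability of the second by
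$$4(\eta_{n+1}+\mu_{n+1}^{-1})/X_n\le8e^{-x/2}.$$
By Lemma 9, the remaining case has probability $O(xe^{-x/2})$. Since $\Gamma\le x$, it suffices to prove (14) with $D\mathbf 1\{\nu<\infty\}$ in place of $\Gamma$.

Write $\ell=\log^+\theta$ and $w=|\Delta|+\log^+\eta$. If $z_n\in[2^j-1,2^{j+1}-1)$ with $j\ge0$, the conditional probability of a mark in generation $n+1$ is at most $\min(1,e^{\ell_{n+1}+1-2^j})$. Lemma 9 therefore gives
$$x\,\mathbb E[D;D>M,\nu<\infty]\le C\,\mathbb E\sum_{j\ge0}4^j\min(1,e^{\ell+1-2^j})(2^{j+1}+w)\mathbf 1\{2^{j+1}+w>M\}.$$
Without the indicator, the sum is at most $C(1+\ell)^2(1+\ell+w)$. This is integrable because $\mathbb E\ell^4$ and $\mathbb Ew^2$ are finite. Dominated convergence proves (14).

**Step 2: starting from about $1/\lambda$ particles.** Fix $M$ and put $F_x(k)=\mathbb E_k[\Gamma\wedge M]$. If $\lambda k\to t\in(0,\infty)$, then
$$F_x(k)\to f(t):=\sum_{n\ge1}\mathbb E\Big[t\theta_ne^{S_{n-1}}\exp\Big(-t\sum_{j\le n}\theta_je^{S_{j-1}}\Big)\big(h(te^{S_n})\wedge M\big)\Big].\tag{15}$$
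Indeed, the contribution of each event $\{\nu=n\}$ converges by (6) and Lemma 8(ii). The contribution of $\{\nu>n_0\}$ is at most $M\,\mathbb P_k(\nu>n_0)$. By (6), the limit of this bound tends to zero as $n_0\to\infty$.

**Step 3: starting further below.** Fix $\varepsilon\in(0,1/4)$ and $A>0$. Let
$$k\in I_x:=(e^{(1-\varepsilon)x},e^{(1-\varepsilon/2)x}],\qquad \tau=\min\{n:\lambda ke^{S_n}>e^{-A}\}.$$
Apply Lemma 7 with $\delta=1/10$ and $\rho=\tau\wedge\sigma_a$. By (4) for $-S$, we have $\mathbb E\rho=O(x^2)$ and $\mathbb P(\sigma_a<\tau)\le C\varepsilon+o(1)$.

Suppose that (13) holds and $\tau<\sigma_a$. A mark by time $\tau$ then requires $\omega_{n+1}\le2\lambda ke^{S_n}\theta_{n+1}$ for some $n<\tau$. By (W2) for $-S$, this has probability at most
$$\kappa_A:=C\sum_{l\ge0}(1+l)\,\mathbb E\min(1,2\theta e^{-A-l}).$$
Since $\mathbb E\ell^2<\infty$, we have $\kappa_A\to0$ as $A\to\infty$.

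So, outside an event of probability at most $C\varepsilon+\kappa_A+o(1)$,
$$\nu>\tau\qquad\text{and}\qquad\lambda X_\tau=(1+O(1/x))\,\lambda ke^{S_\tau}.$$
By (W1), $\lambda ke^{S_\tau}$ converges in law to $e^{\chi-A}$ along every sequence $k\in I_x$, where $\chi$ is the limiting overshoot. This is the only use of the non-arithmetic assumption.

Put $f_A=\mathbb Ef(e^{\chi-A})$. The strong Markov property at $\tau$, (15) and the extended continuous mapping theorem give
$$\limsup_{x\to\infty}\sup_{k\in I_x}|F_x(k)-f_A|\le CM(\varepsilon+\kappa_A).\tag{16}$$

**Step 4: starting from one particle.** Put $\zeta=\zeta_{(1-\varepsilon)x}$. Since $\mathbb E\zeta=O(x)$,
$$\mathbb P(\nu\le\zeta)\le\mathbb E\zeta\,\big(\mathbb P(\theta>e^{\varepsilon x/2})+e^{-\varepsilon x/2}\big)=o(1/x),$$
$$\mathbb P(X_\zeta>e^{(1-\varepsilon/2)x})\le\mathbb E\zeta\,\big(\mathbb P(\Delta>\varepsilon x/4)+e^{-\varepsilon x/4}\big)=o(1/x).$$
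Proposition 5 gives $x\,\mathbb P(X_\zeta>0)\to K/(1-\varepsilon)$. By the strong Markov property and (16),
$$\limsup_{x\to\infty}\Big|xF_x(1)-\frac{Kf_A}{1-\varepsilon}\Big|\le CM(\varepsilon+\kappa_A).$$
The right side can be made arbitrarily small, so $xF_x(1)$ converges for each $M$. By (14), $x\,\mathbb E\Gamma=x^2\,\mathbb E[\lambda Le^{-\lambda L}]$ has a finite limit $K'$.

**Step 5: the constant.** Since $L<\infty$ a.s.,
$$\mathbb E[1-e^{-\lambda L}]=\int_0^\lambda\mathbb E[sLe^{-sL}]\frac{ds}s=\frac{K'+o(1)}x.$$
The tail estimate $\mathbb P(L>y)\sim K/\log y$ shows that the left side is asymptotic to $K/x$. Hence $K'=K$. ∎

## 5. The constant-environment types

Let $\Lambda_j$ count the type $j$ particles whose mothers have type below $j$. Let $\bar\Lambda_j$ count the particles of type at least $j$ whose mothers have type below $j$. Under $\mathbb P$, $\Lambda_1=L$ and $\bar\Lambda_1=\bar L$.

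Let $\mathcal G_j$ be generated by the environment and the reproduction of all particles of types at most $j$. The particles counted by $\bar\Lambda_j$ are born by time $T_{j-1}$. Given $\mathcal G_{j-1}$, they start independent constant-environment processes.

We use the following published results, where $1\le i\le r\le N$ and the constants $c_{ir},d_{ir},\bar d_{ir}$ are positive.

**(I1)** [6] $\mathbf P_i(T_r>n)\sim c_{ir}n^{-2^{i-r}}$.

**(I2)** [10, Theorem 1] $\mathbf P_i(T_N=n)\sim2^{i-N}n^{-1}\mathbf P_i(T_N>n)$.

**(I3)** [7] $\mathbf E_iZ_{nr}\sim a_{ir}n^{r-i}$ and $\mathbf E_iZ_{nr}^2=O(n^{2(r-i)+1})$.

**(I4)** (Vatutin; see [10, Section 4].) For $i<r$, as $s\downarrow0$,
$$1-\mathbf E_ie^{-s\Lambda_r}\sim d_{ir}s^{2^{i-r}},\qquad1-\mathbf E_ie^{-s\bar\Lambda_r}\sim\bar d_{ir}s^{2^{i-r}}.$$

**(I5)** [2, Section I.9] Uniformly in $s\in[0,1)$,
$$(1-\mathbf E_rs^{Z_{nr}})^{-1}=(1-s)^{-1}+b_rn(1+o(1)).$$

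From now on, $p=1$ under (H) and $p=2$ under (H+).

**Lemma 10.** For $1\le j\le N$, we have $T_j\approx_p\Lambda_j\approx_p\bar\Lambda_j\approx_pL^{2^{j-1}}$.

*Proof.* We use induction, with the hypothesis that $\bar\Lambda_j\approx_p\Lambda_j\approx_pL^{2^{j-1}}$ and $T_{j-1}\preceq_p\Lambda_j$. For $j=1$ this follows from Propositions 5 and 6.

The $\Lambda_j$ particles start independent Galton–Watson trees of type $j$. Let $H^*$ be the largest of their lifetimes. Then $H^*\le T_j\le T_{j-1}+H^*$. By (I1),
$$\mathbb P(\Lambda_j\le y,\ H^*>y^{1+\delta})=O(y^{-\delta}),\qquad\mathbb P(\Lambda_j>y^{1+\delta},\ H^*\le y)\le e^{-cy^\delta}.$$
Hence $T_j\approx_p\Lambda_j$.

For $j<N$, let $\Sigma$ and $\bar\Sigma$ count the children of type $j+1$ and of types above $j$, respectively, produced by these trees. Applying (I4) with $i=j$ and $r=j+1$ to each tree gives
$$\mathbb P(\Lambda_j\le y,\ \bar\Sigma>y^{2+2\delta})=O(y^{-\delta}),\qquad\mathbb P(\Lambda_j>y^{1+\delta},\ \Sigma\le y^2)\le e^{1-cy^\delta}.$$
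Therefore
$$\Lambda_j^2\preceq_p\Sigma\le\Lambda_{j+1}\le\bar\Lambda_{j+1}\le\bar\Lambda_j+\bar\Sigma\preceq_p\Lambda_j^2.$$
This also gives $T_j\preceq_p\Lambda_{j+1}$ and completes the induction. ∎

We use the lemma as follows. Suppose that $\mathbb P(\mathcal A_n)\ge c(\log n)^{-p}$ and that $\log L/\log n$ is tight in $(0,\infty)$ given $\mathcal A_n$. Then, in probability given $\mathcal A_n$,
$$\frac{\log T_j}{\log L},\quad\frac{\log\Lambda_j}{\log L},\quad\frac{\log\bar\Lambda_j}{\log L}\ \longrightarrow\ 2^{j-1}.\tag{17}$$
To see this, apply the definition of $\approx_p$ at $y=n^u$ for $u$ in a fine finite grid.

**Lemma 11.** Fix $\delta,\delta'>0$ and $r\le j\le N$. On the event
$$\{T_{r-1}\le m^{1-\delta},\quad\Lambda_r\ge m^{1+\delta},\quad\bar\Lambda_r\le m^{1/2}\Lambda_r\},$$
uniformly as $m\to\infty$,
$$\mathbb P\Big(\Big|\frac{Z_{mj}}{a_{rj}m^{j-r}\Lambda_r}-1\Big|>\delta'\ \Big|\ \mathcal G_{r-1}\Big)=O(m^{-\delta}).$$

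*Proof.* By (I3), the conditional mean of $Z_{mj}$ is
$$(1+o(1))a_{rj}m^{j-r}\Lambda_r+O(m^{j-r-1}\bar\Lambda_r).$$
Its conditional variance is $O(m^{2(j-r)+1}\Lambda_r+m^{2(j-r)-1}\bar\Lambda_r)$. Apply Chebyshev's inequality. ∎

## 6. Proofs of the theorems

In the conditional formulas below, each $o(1)$ is bounded in absolute value by a deterministic null sequence.

### Proof of Theorem 1

We first discard $\{T>\sqrt n\}$. The bound on $\mathbb P(T>\sqrt n)$ alone is too weak for this, so we also use the number of colonists. By (I1),
$$\mathbb P(T_N\le n,\ L>n^2)\le\mathbf P_1(T_N\le n)^{n^2}\le e^{-cn}.$$
Put $l=\lfloor n^{1/4}\rfloor$. From any nonzero type 0 population, the next $l$ generations contain more than $n^2$ type 1 colonists with probability at least
$$\mathbb P(L>n^2)-\mathbb P(T>l)\ge c/\log n.$$
Applying this to $l$ successive blocks gives $\mathbb P(T>\sqrt n,\ L\le n^2)\le(1-c/\log n)^l$. Thus
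$$\mathbb P(T_N=n,\ T>\sqrt n)=o(n^{-2}).\tag{18}$$

Put $\ell_i(m)=-\log\mathbf P_i(T_N\le m)$, $\gamma=2^{1-N}$ and $\lambda=\ell_1(n)$. By (I1) and (I2),
$$\lambda\sim c_{1N}n^{-\gamma},\qquad\ell_i(n)=O(\lambda^2)\ \ (i\ge2),\qquad\ell_i(m-1)-\ell_i(m)\sim\frac{2^{i-N}\ell_i(m)}m.$$
On $\{T\le\sqrt n\}$, for $m\in\{n-1,n\}$,
$$\mathbb P(T_N\le m\mid\mathcal G_0)=e^{-A_m},\qquad A_m=\sum_{k\le T}\sum_iY_{ki}\,\ell_i(m-k).$$
By the mean value theorem,
$$n\,\mathbb P(T_N=n\mid\mathcal G_0)=\big((1+o(1))\gamma\lambda L+O(\lambda^2\bar L)\big)\exp\big(-(1+o(1))\lambda L-O(\lambda^2\bar L)\big),\tag{19}$$
where the $O$-terms are nonnegative. The left side is also at most $CA_ne^{-A_n}\le C$. Consider three cases.

- If $L>\lambda^{-5/4}$, both (19) and $\lambda Le^{-(1+o(1))\lambda L}$ are smaller than every power of $1/n$.
- If $\bar L\le\lambda^{-3/2}$, the $O$-terms are $O(\lambda^{1/2})$.
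- The remaining event has probability $o(\log^{-2}n)$, because $\bar L\preceq_2L$.

So, in expectation, the $O$-terms can be removed at a cost of $o(\log^{-2}n)$. The restriction $T\le\sqrt n$ can then be removed from the right side at a cost of $O(n^{-1/4})$. By (10) and (18),
$$n\,\mathbb P(T_N=n)\sim\frac{\gamma K}{\log^2\lambda}\sim\frac{2^{N-1}K}{\log^2n}.\qquad∎$$

### Proof of Theorem 2

It suffices to work along subsequences on which $b_rn/y\to\beta\in[0,\infty)$. Note that $\log y\asymp\log n$. For fixed $s>0$, put
$$v_s=(y/s+b_rn)^{-1},\qquad q_i(m)=1-\mathbf E_ie^{-sZ_{mr}/y},\qquad d_{rr}=1.$$
We claim that, whenever $m\sim n$,
$$q_i(m)\sim d_{ir}v_s^{2^{i-r}}\qquad(i\le r).\tag{20}$$

For $i=r$ this is (I5). For $i<r$, condition on $\mathcal G_{r-1}$. On $\{T_{r-1}\le n^{1-\varepsilon/4}\}$, the conditional Laplace transform is $\exp(-(1+o(1))v_s\Lambda_r)$. By (I1), the complementary event has $\mathbf P_i$-probability
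$$O\big((n^{-2+\varepsilon/2})^{2^{i-r}}\big)=o\big(v_s^{2^{i-r}}\big).$$
Now (I4) proves (20). For $i>r$ we have $q_i=0$.

Put $\lambda_s=d_{1r}v_s^{2^{1-r}}$. On $\{T\le\sqrt n\}$, (20) gives
$$\mathbb E[e^{-sZ_{nr}/y}\mid\mathcal G_0]=\exp\big(-(1+o(1))\lambda_sL-O(\lambda_s^2\bar L)\big),\tag{21}$$
with a nonnegative $O$-term. The three cases following (19), together with (11), yield
$$\mathbb Ee^{-sZ_{nr}/y}=\mathbb Ee^{-\lambda_sL}+o(\log^{-2}n).$$
Since $\log(1/\lambda_s)\sim2^{1-r}\log y$, another application of (11) gives
$$\begin{aligned}(\log y)^2\,\mathbb E\big[e^{-sZ_{nr}/y}(1-e^{-Z_{nr}/y})\big]&\to2^{r-1}K\log\frac{1/s+\beta}{1/(s+1)+\beta}\\&=2^{r-1}K\int_0^\infty e^{-sz}(1-e^{-z})(1-e^{-z/\beta})\frac{dz}z.\end{aligned}$$
The equality is Frullani's formula, with $e^{-z/0}=0$.

By the extended continuity theorem for Laplace transforms [5, XIII.1], the measures $(\log y)^2\,\mathbb P(Z_{nr}/y\in dz)$ converge vaguely on $(0,\infty)$ to $2^{r-1}K(1-e^{-z/\beta})\,dz/z$. Evaluating on $(1,\alpha]$ proves (3).

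Let $\mathcal A_n=\{y<Z_{nr}\le\alpha y\}$, so that $\mathbb P(\mathcal A_n)\ge c\log^{-2}n$. Formula (21) with $s=1$ and the relation $\bar L\preceq_2L$ give, for $\delta\in(0,1)$,
$$\mathbb P(Z_{nr}\le\alpha y,\ L>\lambda_1^{-1-\delta})+\mathbb P(Z_{nr}>y,\ L\le\lambda_1^{-1+\delta})=o(\log^{-2}n).$$
Hence $\log L/\log y\to2^{1-r}$ in probability given $\mathcal A_n$.

By (17), both $\Lambda_r$ and $\bar\Lambda_r$ are $y^{1+o(1)}$ in conditional probability, and $T_{r-1}=y^{1/2+o(1)}$ if $r\ge2$. For $r=1$ we use $\mathbb P(T>\sqrt n)=O(n^{-1/4})$. In either case $T_{r-1}\le n^{1-\varepsilon/4}$ with conditional probability tending to one, so the types below $r$ are absent.

If $y\ge n^{1+\varepsilon}$, apply Lemma 11 with $m=n$ and $\delta=\varepsilon/4$. Its error $O(n^{-\delta})$ is $o(\mathbb P(\mathcal A_n))$, which proves the ratio limits. ∎

### Proof of Theorem 3

By Lemma 10 with $p=1$ and the estimate $\mathbb P(L>y)\sim K/\log y$, the events $\{T_N>n\}$ and $\{L>n^{2^{1-N}}\}$ differ by an event of probability $o(1/\log n)$. The events $\{T_N>n\}$ and $\{\mathbf Z_n\ne\mathbf 0\}$ differ only on $\{T>n\}$, which has probability $O(n^{-1/2})$. This proves (1) with $K_0=K$, and also (a).

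For (b), use (17) with $\mathcal A_n=\{\mathbf Z_n\ne\mathbf 0\}$. Since $U$ has no atoms, the numbers $2^{j-1}U_n$, $1\le j\le N$, stay a fixed distance from $t$ outside an event of arbitrarily small limiting conditional probability. Off that event, the following hold with conditional probability tending to one.

- If $r>N$, then $T_N<m$.
- If $r\le N$, the three conditions of Lemma 11 hold for some fixed $\delta>0$. For $r=1$, the condition on $T$ follows from Proposition 5.

The error in Lemma 11 is $o(1/\log n)$. So the types below $r$ are absent, and $Z_{mj}=(1+o(1))a_{rj}m^{j-r}\Lambda_r$ for $r\le j\le N$, in conditional probability. Together with (17), this proves (b).

Part (c) follows by taking $m=n$ and substituting $v=2^{r-1}u$ in the law of $U$. ∎

## References

1. V. I. Afanasyev, On the maximum of a critical branching process in a random environment, *Discrete Math. Appl.* 9 (1999), 267–284.
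2. K. B. Athreya and P. E. Ney, *Branching Processes*, Springer, 1972.
3. J. Azéma, R. F. Gundy and M. Yor, Sur l'intégrabilité uniforme des martingales continues, *Séminaire de Probabilités XIV*, Lecture Notes in Math. 784, Springer, 1980.
4. C. Böinghoff, E. E. Dyakonova, G. Kersting and V. A. Vatutin, Branching processes in random environment which extinct at a given moment, arXiv:1001.2413.
5. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
6. J. Foster and P. Ney, Decomposable critical multi-type branching processes, *Sankhyā Ser. A* 38 (1976), 28–37.
7. J. Foster and P. Ney, Limit laws for decomposable critical branching processes, *Z. Wahrsch. Verw. Gebiete* 46 (1978), 13–43.
8. G. Kersting and V. Vatutin, *Discrete Time Branching Processes in Random Environment*, ISTE–Wiley, 2017 (general background).
9. A. A. Novikov, Martingales, Tauberian theorem, and strategies of gambling, *Teor. Veroyatnost. i Primenen.* 41 (1996), 810–826.
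10. V. A. Vatutin and E. E. Dyakonova, Decomposable branching processes with a fixed extinction moment, *Proc. Steklov Inst. Math.* 290 (2015), 103–124; arXiv:1504.04997.
11. V. Vatutin, E. Dyakonova, P. Jagers and S. Sagitov, A decomposable branching process in a Markovian environment, *Int. J. Stoch. Anal.* (2012), Article 694285.
12. V. Vatutin and Q. Liu, Limit theorems for decomposable branching processes in a random environment, *J. Appl. Probab.* 52 (2015), 877–893; arXiv:1403.0746.
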